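# Completeness for all formulas in Church's type theory with quotation and evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farmer's logic $\mathrm{CTT}_{qe}$ adds quotation and evaluation to Church's type theory. Completeness has so far been claimed only for formulas without evaluations. We give a finitary calculus, with the same language and the same single rule of inference, that is sound for Farmer's models. It is complete for all theories and all formulas once models may contain nonstandard syntax trees. With an ω-rule it is complete for models that have standard syntax trees and a specified set of assignments. Some change of semantics is unavoidable: validity in Farmer's original semantics is $\Pi^2_1$-complete, even for formulas without evaluations. In the presence of descriptions, the finitary calculus is conservative over evaluation-free type theory.

## 1. Introduction

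### Previous results

The main theorem of Farmer [F, Theorems 7.3.1 and 8.1.2] states that his calculus for $\mathrm{CTT}_{qe}$ is sound, and that it is complete for *eval-free* formulas over *eval-free* theories. He presents a valid "double substitution" formula as a witness to incompleteness in general [F, §8.2]. He also reports being unable to prove the correctness formula for symbolic differentiation when the variable of differentiation is quantified [F, §4.4].

The same restriction to eval-free formulas appears for the earlier logic $\mathcal Q_0^{uqe}$ [F2] and in the later paper [CFL]. I know of no completeness theorem for these logics that covers evaluations.

The theorem of [F] also needs correcting. Its axiom B13 is invalid (Proposition 7.1). Moreover, Theorem B below shows that no effective repair can be both sound and eval-free complete for the semantics of [F]. References to [F] are to the version dated 3 March 2018.

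### New results

Farmer's semantics makes two demands:

1. The type $\epsilon$ consists of exactly the finite syntax trees.
2. Every expression has a value under *every* assignment.

The second demand is strong, because an expression containing an evaluation can depend on infinitely many variables. Section 2 defines *models* without imposing either demand. A model is an *ω-model* if it meets the first, and *total* if it meets the second. Farmer's general models are exactly the total ω-models.

Section 3 defines a calculus $\mathsf{QE}$ with a decidable set of axioms and Andrews's Rule R as its only rule. We write $\vdash$ for derivability in $\mathsf{QE}$, and $\vdash_\omega$ when an ω-rule is added. As in [F], $A$ *follows from* $\Gamma$ in a class of models if $A$ is valid in each model of the class in which all members of $\Gamma$ are valid.

**Theorem A (completeness).** Let $\Gamma\cup\{A\}$ be any set of formulas, with evaluations and free variables allowed.

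1. $\Gamma\vdash A$ iff $A$ follows from $\Gamma$ in all models, iff $A$ follows from $\Gamma$ in all total models.
2. $\Gamma\vdash_\omega A$ iff $A$ follows from $\Gamma$ in all ω-models.

In particular, both calculi are sound for Farmer's general models.

**Theorem B (optimality).** Under computable many-one reductions:

1. Validity in Farmer's general models is $\Pi^2_1$-complete.
2. Validity in ω-models is $\Pi^1_1$-complete.

Both lower bounds hold for closed eval-free formulas.

Thus dropping either demand gives a completeness theorem for the whole language, while keeping both rules one out:

| | all assignments | a specified set of assignments |
|---|---|---|
| **standard syntax** | $\Pi^2_1$-complete | axiomatized by $\mathsf{QE}$ with the ω-rule |
| **nonstandard syntax allowed** | axiomatized by $\mathsf{QE}$ | axiomatized by $\mathsf{QE}$ |

In the next theorem, $\mathsf Q$ is ordinary type theory and $\mathrm{Syn}$ is the eval-free theory of syntax trees. Both are specified in Section 2.

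**Theorem C (conservativity).** Let $\Gamma$ be a set of closed eval-free formulas containing, at every type, the description axiom $\exists i\,\forall x.\ i(\lambda y.\,y=x)=x$. If $A$ is eval-free and $\Gamma\vdash A$, then $A$ is derivable from $\Gamma\cup\mathrm{Syn}$ in $\mathsf Q$. This fails without the description axioms.

Section 7 shows that $\mathsf{QE}$ derives all of Farmer's axioms except B13 (with one misprint corrected), a general law of double substitution, and the differentiation formula left unproved in [F].

### Method and credit

Henkin's proof does not apply directly, because no variable is fresh for an evaluation. We use two devices instead. The first is a term that denotes evaluation at the current assignment (Lemma 3.1). The second is a reduction to ordinary type theory that needs no variables fresh for evaluations (Section 4).

Several techniques are borrowed. Imposing Tarski's clauses on nonstandard syntax is the idea behind satisfaction classes [KKL]. Working with finite variants of one assignment, and then passing to all assignments by an enlargement, comes from the representation theory of lambda abstraction algebras [PS, G]. The treatment of the ω-rule follows Henkin and Orey [O]. Theorem C uses Tarski-style partial truth definitions.

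## 2. Syntax and models

### 2.1 Syntax

Types are built from $o,\iota,\epsilon$ by $\to$. There are countably infinitely many variables of each type and countably many constants, all effectively given. Expressions have the forms
$$x,\qquad c,\qquad MN,\qquad \lambda x.M,\qquad ⌜P⌝,\qquad ⟦B⟧_\beta .$$
In a *quotation* $⌜P⌝$, which has type $\epsilon$, the expression $P$ must be eval-free. In an *evaluation* $⟦B⟧_\beta$, which has type $\beta$, the expression $B$ has type $\epsilon$. We omit the dummy expression by which [F] indicates $\beta$. Expressions are not identified up to renaming of bound variables.

A formula is an expression of type $o$. As in [A], the truth values $T,F$ and the connectives are closed eval-free expressions defined from equality, and $\forall x.A$ is $(\lambda x.T)=(\lambda x.A)$.

Define $\mathrm{FV}(M)$ by the usual clauses and two more: $\mathrm{FV}(⌜P⌝)$ is empty, and $\mathrm{FV}(⟦B⟧_\beta)$ is the set of **all** variables. So $\mathrm{FV}(M)$ is a finite or cofinite set, computable from $M$. Substitution never enters quotations.

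*Constructions* are the expressions generated from the quotations $⌜x⌝$ and $⌜c⌝$ by the constants $\mathsf{app},\mathsf{abs}:\epsilon\to\epsilon\to\epsilon$ and $\mathsf{quo}:\epsilon\to\epsilon$. The code $\#P$ of an eval-free expression is given by
$$\#x=⌜x⌝,\quad \#c=⌜c⌝,\quad \#(PQ)=\mathsf{app}\,\#P\,\#Q,$$
$$\#(\lambda x.P)=\mathsf{abs}\,⌜x⌝\,\#P,\quad \#⌜P⌝=\mathsf{quo}\,\#P .$$

There are also *syntactic predicates*, with the following intended meanings.

- $\mathsf{var}^\alpha$, $\mathsf{con}^\alpha$ and $\mathsf{expr}^\alpha$ hold of the codes of variables, constants and eval-free expressions of type $\alpha$. Without the superscript, any type is allowed.
- $a\sqsubset b$ says that $a$ is a proper subtree of $b$.
- $\mathsf{free}\,v\,a$ says that $v=\#x$ and $a=\#P$ with $x\in\mathrm{FV}(P)$.

### 2.2 Ordinary type theory

If each quotation is regarded as a constant, the eval-free expressions form an ordinary language of simple type theory. A *Henkin structure* $\mathcal D$ for it has nonempty domains $D_\alpha$, where $D_o=\{T,F\}$ and $D_{\alpha\to\beta}$ is a set of functions from $D_\alpha$ to $D_\beta$. It interprets $=$ as identity, and every eval-free expression has a value in the appropriate domain under every assignment. We use the same notation for a closed eval-free expression and its value.

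Let $\mathsf Q$ be Andrews's calculus $\mathcal Q_0$ for this language, without the description axiom. We use the following standard facts.

**(H1)** $\mathsf Q$ is sound and strongly complete for Henkin structures [H; A, §55]. The extra base type and the absence of descriptions do not affect the proof. See also [BS] for this semantics.

**(H2)** Up to isomorphism, Henkin structures are the models of a many-sorted first-order theory, namely that of extensional typed combinatory algebras with two truth values and equality. Its formulas and those of type theory are intertranslatable. Hence compactness, Łoś's theorem and the omitting types theorem apply [CK].

We use omitting types in this form. Suppose a countable theory $\Theta$ is satisfiable, and no formula $\psi(u)$ satisfiable with $\Theta$ implies, over $\Theta$, every member of a set $p(u)$. Then $\Theta$ has a model in which no element satisfies all of $p(u)$.

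A structure has *standard syntax* if $D_\epsilon$ is the set of constructions, $⌜P⌝$ denotes $\#P$, and the constructors and syntactic predicates have their intended meanings.

Let $\mathrm{Syn}$ consist of:

- the equations $⌜P⌝=\#P$;
- all true instances and true negated instances of equality and the syntactic predicates at constructions;
- the sentences $\forall a.\neg(\mathsf{expr}^\alpha a\wedge\mathsf{expr}^\beta a)$ for $\alpha\ne\beta$;
- the universal closures of Farmer's syntax axioms B1–B7, with the misprinted B4.8 read as injectivity of $\mathsf{app}$.

This set is decidable, and it holds in every structure with standard syntax. Our arguments use only the following parts of B1–B7.

**(S1)** Each typed predicate implies its untyped version. Both $\mathsf{var}^\alpha$ and $\mathsf{con}^\alpha$ imply $\mathsf{expr}^\alpha$. Moreover,
$$\mathsf{expr}^{\alpha\to\beta}a\wedge\mathsf{expr}^\alpha b\supset\mathsf{expr}^\beta(\mathsf{app}\,a\,b),$$
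$$\mathsf{var}^\alpha v\wedge\mathsf{expr}^\beta b\supset\mathsf{expr}^{\alpha\to\beta}(\mathsf{abs}\,v\,b),\qquad \mathsf{expr}\,a\supset\mathsf{expr}^\epsilon(\mathsf{quo}\,a).$$

**(S2)** The constructors are injective. Their ranges and the sets $\mathsf{var}$ and $\mathsf{con}$ are pairwise disjoint.

**(S3)** The arguments of a constructor are $\sqsubset$-below its value. The relation $\sqsubset$ is transitive, and $\sqsubset$-induction holds for all predicates in $D_{\epsilon\to o}$.

**(S4)** A variable $v$ is free in itself, and in no other variable or constant. It is free in a well-typed $\mathsf{app}\,a\,b$ iff it is free in $a$ or $b$. For $w\neq v$, it is free in a well-typed $\mathsf{abs}\,w\,b$ iff it is free in $b$.

### 2.3 Models

A *model* consists of:

- a Henkin structure $\mathcal D$ satisfying $\mathrm{Syn}$;
- a nonempty set $W$ of assignments, closed under all updates $\varphi\mapsto\varphi[x\mapsto d]$;
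- functions $\mathrm{Ev}_\beta:W\times D_\epsilon\to D_\beta$.

Two conditions are imposed. First, the usual valuation clauses, together with
$$V_\varphi(⟦B⟧_\beta)=\mathrm{Ev}_\beta(\varphi,V_\varphi(B)),$$
must give every expression a value in the appropriate domain, for every $\varphi\in W$.

Second, the following compositional clauses must hold for all $\varphi\in W$ and all elements $a,b,v,d$.

- **(T0)** $\mathrm{Ev}_\beta(\varphi,a)=\delta_\beta$ if $\neg\mathsf{expr}^\beta a$. Here $\delta_\beta$ is an error value depending only on $\beta$.
- **(T1)** $\mathrm{Ev}_\alpha(\varphi,⌜s⌝)=V_\varphi(s)$ for each variable or constant $s$ of type $\alpha$.
- **(T2)** $\mathrm{Ev}_\beta(\varphi,\mathsf{app}\,a\,b)=\mathrm{Ev}_{\alpha\to\beta}(\varphi,a)(\mathrm{Ev}_\alpha(\varphi,b))$ if $\mathsf{expr}^{\alpha\to\beta}a$ and $\mathsf{expr}^\alpha b$.
- **(T3)** $\mathrm{Ev}_\epsilon(\varphi,\mathsf{quo}\,a)=a$ if $\mathsf{expr}\,a$.
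- **(T4)** $\mathrm{Ev}_{\alpha\to\beta}(\varphi,\mathsf{abs}\,⌜x⌝\,b)(d)=\mathrm{Ev}_\beta(\varphi[x\mapsto d],b)$ if $x$ has type $\alpha$ and $\mathsf{expr}^\beta b$.
- **(T5)** Suppose $\mathsf{var}^\alpha v$, and put $h_\beta(b)=\mathrm{Ev}_{\alpha\to\beta}(\varphi,\mathsf{abs}\,v\,b)(d)$. Then:
  - (i) $h_\alpha(v)=d$;
  - (ii) $h_\beta(b)=\mathrm{Ev}_\beta(\varphi,b)$ if $\mathsf{expr}^\beta b$ and $\neg\mathsf{free}\,v\,b$;
  - (iii) $h_\gamma(\mathsf{app}\,a\,b)=h_{\beta\to\gamma}(a)(h_\beta(b))$ if $\mathsf{expr}^{\beta\to\gamma}a$ and $\mathsf{expr}^\beta b$.

A formula is *valid* in the model if it is true at every $\varphi\in W$. The model is *total* if $W$ contains all assignments. It is an *ω-model* if $\mathcal D$ has standard syntax.

**Lemma 2.1.** In every model, $\mathrm{Ev}_\beta(\varphi,\#P)=V_\varphi(P)$ for all eval-free $P$ of type $\beta$. If $\mathcal D$ has standard syntax, this equation conversely implies (T1)–(T5).

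*Proof.* The first assertion follows by induction on $P$ from (T1)–(T4). With standard syntax, the elements satisfying $\mathsf{expr}^\beta$ are the codes $\#P$, and those satisfying $\mathsf{var}^\alpha$ are the $⌜x⌝$. Then (T5)(ii) says that $V_\varphi(P)$ does not depend on a variable outside $\mathrm{FV}(P)$. The remaining conditions are instances of the valuation clauses. ∎

The equation of Lemma 2.1 and (T0) are Farmer's two clauses for evaluation [F, §3.3]. So evaluation has exactly his meaning in every ω-model, and **his general models are the total ω-models**. A *full* model is a total ω-model whose function domains contain all functions. Full models exist, by induction on expressions.

## 3. The calculus

### 3.1 A term for the evaluator

Fix a variable $z$ of type $\epsilon$. The term $\lambda z.⟦z⟧_\beta$ need not denote $\mathrm{Ev}_\beta(\varphi,\cdot)$. Passing an argument overwrites $z$, and the expression being evaluated may mention $z$. We correct this by restoring the old value of $z$ inside the evaluation:
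$$E_\beta\ :=\ (\lambda g\,u\,a.\ g\,a\,u)\ \big(\lambda z.⟦\mathsf{abs}\,⌜z⌝\,z⟧_{\epsilon\to\beta}\big)\ z .$$
This term has type $\epsilon\to\beta$. Also put $\bot_\beta:=⟦\mathsf{app}\,⌜z⌝\,⌜z⌝⟧_\beta$, which always denotes $\delta_\beta$.

**Lemma 3.1.** In every model, $V_\varphi(E_\beta)(a)=\mathrm{Ev}_\beta(\varphi,a)$ whenever $\mathsf{expr}^\beta a$.

*Proof.* By the valuation clauses and (T4),
$$V_\varphi(E_\beta)(a)=\mathrm{Ev}_{\epsilon\to\beta}(\varphi[z\mapsto a],\mathsf{abs}\,⌜z⌝\,a)(\varphi(z))=\mathrm{Ev}_\beta(\varphi[z\mapsto a][z\mapsto\varphi(z)],a).$$
The last assignment is $\varphi$. ∎

### 3.2 Axioms and rules

Braces mark terms whose values are computed outside the displayed quantifiers. Precisely, a formula written with $\{M_1\},\dots,\{M_n\}$ abbreviates $(\lambda u_1\dots u_n.P)M_1\dots M_n$, where $P$ has a new variable $u_i$ in place of $\{M_i\}$. In every use below, $\lambda\bar u.P$ is closed and eval-free.

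The axioms of $\mathsf{QE}$ are the (eval-free) axioms of $\mathsf Q$, the members of $\mathrm{Syn}$, and all well-typed instances of the following schemas.

**Structural axioms.**

- **(β0)** $(\lambda x.M)x=M$.
- **(β)** $(\lambda u_1\dots u_n.P)M_1\dots M_n=P[\bar M/\bar u]$. Here $P$ is eval-free, the $u_i$ are distinct, and substitution is simultaneous. No free occurrence of $u_i$ in $P$ may lie in the scope of a $\lambda x$ with $x\in\mathrm{FV}(M_i)$.

**Evaluation axioms.**

- **(Ea)** $\mathsf{expr}^\beta B\supset ⟦B⟧_\beta=E_\beta B$.
- **(Eb)** $\neg\mathsf{expr}^\beta B\supset ⟦B⟧_\beta=\bot_\beta$.
- **(E0)** $\forall d.\ \{\lambda x.\bot_\beta\}\,d=\{\bot_\beta\}$.
- **(E1)** $E_\alpha⌜s⌝=s$, for $s$ a variable or constant.
- **(E2)** $\forall a\,b.\ \mathsf{expr}^{\alpha\to\beta}a\wedge\mathsf{expr}^\alpha b\supset\{E_\beta\}(\mathsf{app}\,a\,b)=\{E_{\alpha\to\beta}\}\,a\,(\{E_\alpha\}b)$.
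- **(E3)** $\forall a.\ \mathsf{expr}\,a\supset\{E_\epsilon\}(\mathsf{quo}\,a)=a$.
- **(E4)** $\forall b\,d.\ \mathsf{expr}^\beta b\supset\{E_{\alpha\to\beta}\}(\mathsf{abs}\,⌜x⌝\,b)\,d=\{\lambda x.E_\beta\}\,d\,b$.
- **(E5)** With $H_\beta(b)$ standing for $\{E_{\alpha\to\beta}\}(\mathsf{abs}\,v\,b)\,d$:
  - $\forall v\,d.\ \mathsf{var}^\alpha v\supset H_\alpha(v)=d$;
  - $\forall v\,d\,b.\ \mathsf{var}^\alpha v\wedge\mathsf{expr}^\beta b\wedge\neg\mathsf{free}\,v\,b\supset H_\beta(b)=\{E_\beta\}b$;
  - $\forall v\,d\,a\,b.\ \mathsf{var}^\alpha v\wedge\mathsf{expr}^{\beta\to\gamma}a\wedge\mathsf{expr}^\beta b\supset H_\gamma(\mathsf{app}\,a\,b)=H_{\beta\to\gamma}(a)\,(H_\beta(b))$.

**Rule R.** From $M=N$ and $C$, infer the result of replacing one occurrence of $M$ in $C$ by $N$. The occurrence must not be inside a quotation or be the variable of a binder.

The relation $\vdash_\omega$ also allows the following rule.

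**ω-rule.** Let $G$ have type $\epsilon\to o$. From $G\,c$ for every construction $c$, infer $G=\lambda z.T$.

In derivations from $\Gamma$, the members of $\Gamma$ are additional axioms.

**Proposition 3.2 (soundness).** In every model the axioms are valid and Rule R preserves validity. In every ω-model the ω-rule preserves validity.

*Proof.* The eval-free axioms hold in $\mathcal D$. Axiom (β0) holds because $\varphi[x\mapsto\varphi(x)]=\varphi$.

If $x\notin\mathrm{FV}(M)$, then $V_{\varphi[x\mapsto d]}(M)=V_\varphi(M)$. This follows by induction on $M$, the case of an evaluation being vacuous.

For (β), we show by induction on $P$ that
$$V_\varphi(P[\bar M/\bar u])=V_{\varphi[\bar u\mapsto V_\varphi(\bar M)]}(P).$$
The only nontrivial case is $P=\lambda x.P'$. Discard those $u_i$ that are not free in $P$, which changes neither side. For the remaining ones, $x\ne u_i$ and $x\notin\mathrm{FV}(M_i)$. So the induction hypothesis at each $\varphi[x\mapsto d]$ gives the claim.

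Axiom (Ea) follows from Lemma 3.1, and (Eb) and (E0) follow from (T0). By $\mathrm{Syn}$, the hypotheses of (E1)–(E5) ensure that each $E_\gamma$ is applied to a code satisfying $\mathsf{expr}^\gamma$. Hence Lemma 3.1 turns (E1)–(E5) into (T1)–(T5).

Suppose $M$ and $N$ have equal values at every $\varphi\in W$. Then replacing $M$ by $N$ preserves values at every $\varphi\in W$, by induction on the surrounding expression. For abstractions this uses closure of $W$ under updates. For evaluations it uses the fact that $V_\varphi(⟦B⟧_\beta)$ depends only on $\varphi$ and $V_\varphi(B)$. This proves the claim for Rule R.

In an ω-model every element of $D_\epsilon$ is the value of a construction, so the ω-rule is sound. ∎

## 4. Proof of Theorem A

Fix $\Gamma$. In Lemmas 4.1–4.3, "derivable" may mean either $\Gamma\vdash$ or $\Gamma\vdash_\omega$, with the same meaning throughout.

Applying Rule R to two copies of (β0) gives $M=M$. Rule R then makes derivable equality symmetric, transitive, and compatible with application and abstraction.

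**Lemma 4.1.** Let $R$ be a formula built by application alone from distinct variables $\bar u$ and closed eval-free expressions. If $R$ is valid in all Henkin structures, then $R[\bar M/\bar u]$ is derivable for all expressions $\bar M$ of the right types.

Moreover, if $B$ is derivable then so is $B=T$, and the derivable formulas are closed under modus ponens.

*Proof.* By (H1), the equation $(\lambda\bar u.R)=(\lambda\bar u.T)$ is derivable. Apply both sides to $\bar M$. No free occurrence of a $u_i$ in $R$ lies under a binder, so (β) gives $R[\bar M/\bar u]=T$. Since $T$ is derivable, so is $R[\bar M/\bar u]$.

In particular, $B=(B=T)$ and $(T\supset C)=C$ are derivable for all formulas $B,C$. The first yields $B=T$ from $B$. Given also $B\supset C$, Rule R yields $T\supset C$ and then $C$. ∎

### 4.1 Naming all expressions

Extend the ordinary language of §2.2 by a constant $k_M$ for each expression $M$ of $\mathrm{CTT}_{qe}$, of the same type as $M$. These auxiliary constants are never quoted and never occur in $\mathsf{QE}$-derivations. Let $\Theta$ be the ordinary theory consisting of:

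- $k_{MN}=k_M\,k_N$, for every application $MN$;
- $k_P=P$, for every closed eval-free $P$;
- $k_B$, for every derivable formula $B$.

Write $\models_H$ for consequence in Henkin structures.

**Lemma 4.2.** $\Theta\models_H k_B$ iff $B$ is derivable.

*Proof.* If $B$ is derivable, then $k_B\in\Theta$. Conversely, suppose $\Theta\models_H k_B$. By compactness, some formula
$$S_1\supset(S_2\supset\cdots(S_m\supset k_B)\cdots),\qquad S_i\in\Theta,$$
is valid in all Henkin structures. Replace its auxiliary constants by distinct variables. The result is a valid formula of the form required in Lemma 4.1.

Now substitute $M$ for the variable that replaced $k_M$. Each $S_i$ becomes $MN=MN$, or $P=P$, or a derivable formula. The conclusion becomes $B$. Lemma 4.1 and modus ponens show that $B$ is derivable. ∎

### 4.2 Building a model

**Lemma 4.3.** Let $\mathcal D$ be a Henkin structure satisfying $\Theta$, and write $|M|$ for the value of $k_M$. There is a model on $\mathcal D$ in which every derivable formula is valid, with an assignment $\varphi_0\in W$ such that $V_{\varphi_0}(M)=|M|$ for all $M$.

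*Proof.* By the definition of $\Theta$, we have $|MN|=|M|(|N|)$, $|P|=P$ for closed eval-free $P$, and $|B|=T$ for derivable $B$. Consequently $\mathcal D$ satisfies $\mathrm{Syn}$, and $|M|=|N|$ whenever $M=N$ is derivable.

Put $\varphi_0(x)=|x|$. Let $W$ consist of the assignments that differ from $\varphi_0$ at finitely many variables. A finite list $\bar x$ of distinct variables *covers* $\varphi\in W$ if it includes all variables where $\varphi$ differs from $\varphi_0$. For such a list define
$$U_\varphi(M)=|\lambda\bar x.M|(\varphi\bar x),$$
where $(\varphi\bar x)$ means successive application to $\varphi(x_1),\dots,\varphi(x_n)$.

*Step 1: two derivable equations.* Let $\bar x,\bar y$ be lists of distinct variables, and choose distinct $g,h$ outside both. If no variable of $\bar y$ belongs to $\mathrm{FV}(\lambda\bar x.M)$, then
$$\lambda\bar y.M=(\lambda g.\lambda\bar y.\ g\,\bar x)(\lambda\bar x.M)\tag{1}$$
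is derivable. So is
$$\lambda\bar x.MN=(\lambda g\,h.\lambda\bar x.\ g\,\bar x\,(h\,\bar x))(\lambda\bar x.M)(\lambda\bar x.N).\tag{2}$$
In each case, apply (β) to the right side. Then use (β0) and Rule R repeatedly to replace $(\lambda\bar x.M)\bar x$ by $M$, and likewise for $N$.

Suppose in (1) that $\bar y$ also contains every variable of $\bar x$. Then the head term on the right is closed and eval-free, so
$$|\lambda\bar y.M|(\varphi\bar y)=|\lambda\bar x.M|(\varphi\bar x).\tag{3}$$

*Step 2: $U$ is well defined.* By (3), permuting a covering list does not change the value. If $\bar x$ covers $\varphi$ and $y\notin\bar x$, then $\varphi(y)=|y|$, and (β0) gives
$$|\lambda y.\lambda\bar x.M|(\varphi(y))=|(\lambda y.\lambda\bar x.M)\,y|=|\lambda\bar x.M|.$$
So enlarging a covering list does not change the value either. Any two covering lists have a common enlargement, up to order.

*Step 3: $U$ obeys the ordinary valuation clauses.* If $M$ is a variable, a constant or a quotation, choose a covering list $\bar x$ for which $\lambda\bar x.M$ is closed. This expression is eval-free, so $U_\varphi(M)$ is the usual value of $M$.

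Equation (2) gives $U_\varphi(MN)=U_\varphi(M)(U_\varphi(N))$.

For an abstraction $\lambda y.N$, choose a covering list of the form $\bar x,y$. Apply (3) with $\bar y=(\bar x,y)$ and $M=\lambda y.N$ to get
$$U_\varphi(\lambda y.N)=|\lambda\bar x.\lambda y.N|(\varphi\bar x).$$
The list $\bar x,y$ also covers $\varphi[y\mapsto d]$. Therefore $U_\varphi(\lambda y.N)(d)=U_{\varphi[y\mapsto d]}(N)$.

It follows that connectives, quantifiers and braces have their usual meanings under $U$.

*Step 4: derivable formulas are true throughout $W$.* If $B$ is derivable, so are $B=T$ and $\lambda\bar x.B=\lambda\bar x.T$. Hence $U_\varphi(B)=T$.

*Step 5: evaluation.* By (E0), updating $\varphi$ does not change $U_\varphi(\bot_\beta)$. So this value is a constant $\delta_\beta$ on $W$. Define
$$\mathrm{Ev}_\beta(\varphi,a)=\begin{cases}U_\varphi(E_\beta)(a)&\text{if }\mathsf{expr}^\beta a,\\ \delta_\beta&\text{otherwise.}\end{cases}$$
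Axioms (Ea) and (Eb) give $U_\varphi(⟦B⟧_\beta)=\mathrm{Ev}_\beta(\varphi,U_\varphi(B))$. So the valuation $V$ exists and equals $U$.

Clause (T0) holds by definition. In (T1)–(T5), each $\mathrm{Ev}_\gamma$ is applied to a code satisfying $\mathsf{expr}^\gamma$, by $\mathrm{Syn}$. These clauses therefore say that (E1)–(E5) are true under $U$, which holds by Step 4.

Finally, the empty list covers $\varphi_0$, so $V_{\varphi_0}(M)=|M|$. ∎

### 4.3 Passing to all assignments

**Lemma 4.4.** For every model $\mathcal M$ and formula $A$ not valid in it, there is a total model that validates every formula valid in $\mathcal M$ but does not validate $A$.

*Proof.* Let $A$ be false at $\varphi_0\in W$. Let $\mathcal D^*$ be the ultrapower of $\mathcal D$ by a nonprincipal ultrafilter on $\mathbb N$. Identify sequences in $W^{\mathbb N}$ that agree almost everywhere.

A sequence $s=(s_n)\in W^{\mathbb N}$ *represents* the assignment $x\mapsto[s_n(x)]$ into $\mathcal D^*$. For $d=[d_n]$, put $s[x\mapsto d]=(s_n[x\mapsto d_n])_n$.

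Every assignment $\psi$ into $\mathcal D^*$ is represented. To see this, enumerate the variables as $x_0,x_1,\dots$, write $\psi(x_i)=[(d_{i,n})_n]$, and take
$$s_n=\varphi_0[x_0\mapsto d_{0,n},\dots,x_n\mapsto d_{n,n}].$$

Call two assignments equivalent if they differ at finitely many variables. From each class choose one assignment $\chi$ and a sequence $s^\chi$ representing it. For the class of the diagonal image of $\varphi_0$, choose that image and the constant sequence.

For $\psi$ equivalent to $\chi$, put $s^\psi=s^\chi[\bar x\mapsto\psi\bar x]$, where $\bar x$ includes the variables at which $\psi$ and $\chi$ differ. Adding a variable at which they agree changes the sequence only on a null set. So $s^\psi$ is well defined, it represents $\psi$, and
$$s^{\psi[x\mapsto d]}=s^\psi[x\mapsto d].\tag{4}$$

Define
$$V^*_\psi(M)=[V_{s^\psi_n}(M)],\qquad \mathrm{Ev}^*_\beta(\psi,[a_n])=[\mathrm{Ev}_\beta(s^\psi_n,a_n)].$$
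By Łoś's theorem, $\mathcal D^*$ is a Henkin structure satisfying $\mathrm{Syn}$. Each instance of a valuation clause or of (T0)–(T5) holds because it holds in almost every coordinate. The abstraction clause and (T4) also use (4). We thus obtain a total model.

Formulas valid in $\mathcal M$ are true in every coordinate, and $A$ is false at the diagonal image of $\varphi_0$. ∎

### 4.4 Conclusion of the proof

Soundness is Proposition 3.2.

**Part 1.** Suppose $\Gamma\nvdash A$. By Lemma 4.2, some Henkin structure satisfies $\Theta\cup\{\neg k_A\}$. Lemma 4.3 gives a model that validates $\Gamma$ but not $A$. Lemma 4.4 gives a total one.

**Part 2.** Suppose $\Gamma\nvdash_\omega A$, and form $\Theta$ using $\vdash_\omega$. The countable theory $\Theta'=\Theta\cup\{\neg k_A\}$ is satisfiable by Lemma 4.2. We check the hypothesis of the omitting types theorem for
$$p(u)=\{u\ne c: c\text{ a construction}\}.$$

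Suppose $\psi(u)$ implies every member of $p(u)$ over $\Theta'$. Then $\Theta\models_H k_A\vee\neg\psi(c)$ for every construction $c$.

Abstracting the auxiliary constants shows that $\lambda u.(k_A\vee\neg\psi(u))$ is β-equal to $P\,k_{M_1}\cdots k_{M_n}$, for some closed eval-free $P$ of the original language. Put $G=P\,M_1\cdots M_n$. Then
$$\Theta\models_H k_G=\lambda u.(k_A\vee\neg\psi(u)).$$

Each construction $c$ is closed and eval-free, so $\Theta\models_H k_{Gc}$. By Lemma 4.2, $\Gamma\vdash_\omega Gc$ for every $c$. The ω-rule gives $\Gamma\vdash_\omega G=\lambda z.T$. Hence $\Theta\models_H\forall u.(k_A\vee\neg\psi(u))$, and $\psi$ is not satisfiable with $\Theta'$.

So $\Theta'$ holds in a structure in which every element of $D_\epsilon$ is the value of a construction. By the first two groups of sentences in $\mathrm{Syn}$, this structure has standard syntax, up to isomorphism. Lemma 4.3 gives an ω-model that validates $\Gamma$ but not $A$. ∎

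## 5. Proof of Theorem B

A $\Pi^2_1$ formula of arithmetic has the form $\forall\mathcal X\,\theta$, where $\mathcal X$ ranges over subsets of $\mathcal P(\mathbb N)$ and $\theta$ quantifies only over numbers and sets of numbers.

### Lower bound for Farmer's semantics

Let $N$ be the countably infinite set of codes of variables of type $o$. It is defined by $\mathsf{var}^o$.

**Lemma 5.1.** In a total ω-model, $D_{\epsilon\to o}$ contains the characteristic function of every subset of $N$.

*Proof.* Given $X\subseteq N$, choose an assignment $\varphi$ such that, for each variable $x$ of type $o$, $\varphi(x)=T$ iff $⌜x⌝\in X$. The required function is $V_\varphi(\lambda z.\ \mathsf{var}^o z\wedge⟦z⟧_o)$. ∎

Take variables $0:\epsilon$, $s:\epsilon\to\epsilon$ and $+,\times:\epsilon\to\epsilon\to\epsilon$. Let $\mathrm{PA}$ be the eval-free formula saying that:

- $N$ contains $0$ and is closed under $s,+,\times$;
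- on $N$, the function $s$ is injective and omits $0$;
- induction on $N$ holds for all predicates of type $\epsilon\to o$;
- $+$ and $\times$ satisfy their recursion equations on $N$.

For a $\Pi^2_1$ sentence $\sigma=\forall\mathcal X\,\theta$, put
$$\sigma^\circ\ =\ \forall\,0,s,+,\times.\ \big(\mathrm{PA}\supset\forall\mathcal X_{(\epsilon\to o)\to o}.\ \theta^\circ\big).$$
In $\theta^\circ$, number quantifiers range over $N$, and set quantifiers range over predicates of type $\epsilon\to o$ contained in $N$. The formula $\sigma^\circ$ is closed, eval-free and computable from $\sigma$.

Consider a total ω-model. By Lemma 5.1, induction in $\mathrm{PA}$ covers all subsets of $N$. So every solution of $\mathrm{PA}$ makes $N$ isomorphic to the standard natural numbers. Likewise, the set quantifiers of $\theta^\circ$ range over all subsets of $N$. Each value of $\mathcal X$ determines a subset of $\mathcal P(\mathbb N)$. Hence $\sigma^\circ$ holds in the model if $\sigma$ is true.

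In a full model, $\mathrm{PA}$ has a solution and every subset of $\mathcal P(\mathbb N)$ arises from a value of $\mathcal X$. Hence $\sigma^\circ$ fails there if $\sigma$ is false. We have shown that
$$\sigma\text{ is true}\iff\sigma^\circ\text{ is valid in all of Farmer's general models.}\tag{5}$$

### Upper bound for Farmer's semantics

Let $A$ be false at $\varphi_0$ in a total ω-model. There are subsets $D'_\alpha\subseteq D_\alpha$, each of size at most $2^{\aleph_0}$, with these properties:

1. They contain $D_o$, $D_\epsilon$ and the range of $\varphi_0$.
2. They contain $V_\varphi(M)$ for every expression $M$ and every assignment $\varphi$ into $D'$.
3. Distinct functions in $D'_{\alpha\to\beta}$ differ at an argument in $D'_\alpha$.

To obtain them, start from (1) and close under (2) and (3) in $\omega_1$ stages. The size bound persists because $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$. An assignment into the union has countable range, so it is an assignment into some stage.

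By (2), $D'$ is closed under application and contains the error values and the values of all constants. By (3), it is isomorphic to a system of function domains. The restriction of $V$ satisfies Farmer's valuation clauses.

So $A$ is invalid iff it has a countermodel whose elements are coded by reals. Assignments into such a model are also coded by reals. Its domains, application operations and valuation can therefore be coded by a single set of reals. The statement that this set codes a countermodel to $A$ quantifies only over numbers and reals. Thus invalidity is $\Sigma^2_1$, which completes part 1.

### ω-models

By Theorem A, the formulas valid in all ω-models form the least set that contains the axioms and is closed under Rule R and the ω-rule. These closure conditions are arithmetical, so the set is $\Pi^1_1$.

For hardness, take $⌜z⌝$ as zero and $\mathsf{quo}$ as successor. In every ω-model, the set $N'=\{\mathsf{quo}^n⌜z⌝:n\in\mathbb N\}$ is defined by
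$$\forall w.\ (w=u\vee w\sqsubset u)\supset(w=⌜z⌝\vee\exists w'.\,w=\mathsf{quo}\,w').$$
Translate $\forall X\,\theta$, with $\theta$ arithmetical, into the following closed eval-free formula: for all $+,\times$ satisfying the recursion equations on $N'$, and all $X:\epsilon\to o$, the relativization of $\theta$ to $N'$ holds.

If $\forall X\,\theta$ is true, its translation holds in every ω-model. Otherwise the translation fails in a full model. This proves part 2. ∎

**Corollary 5.2.** Suppose a calculus is sound for Farmer's semantics and proves all closed eval-free formulas valid in it. Then its set of theorems is not definable in second-order arithmetic. In particular, it is neither recursively enumerable nor $\Pi^1_1$.

Moreover, some closed eval-free formula is valid in Farmer's semantics iff the continuum hypothesis is false.

*Proof.* By (5), a definition of the set of theorems would give a definition of truth for second-order arithmetic within second-order arithmetic. This contradicts Tarski's theorem.

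The continuum hypothesis holds iff $\mathcal P(\mathbb N)$ has a linear order in which every element has countably many predecessors. Its negation is therefore $\Pi^2_1$, and (5) applies. ∎

The completeness argument in [F, Lemma 8.1.1] appeals to Henkin's construction. That construction need not produce a structure with standard syntax.

## 6. Proof of Theorem C

Fix a derivation of $A$ from $\Gamma$, and a Henkin structure $\mathcal D$ satisfying $\Gamma\cup\mathrm{Syn}$. By (H1), it suffices to show that $A$ is valid in $\mathcal D$.

For this one derivation, the proof of Proposition 3.2 uses only the existence of $V$, clause (T0), and finitely many instances of (T1)–(T5). Here an instance means a choice of the types and of the symbol $s$ or $x$. We define $\mathrm{Ev}$ on all assignments into $\mathcal D$ so that these requirements hold.

Let $\Delta$ be a finite set of types that contains all types in these instances, and contains $\alpha$ and $\beta$ whenever it contains $\alpha\to\beta$. Let $X$ and $K$ be the finite sets of variables and constants that occur as $s$ or $x$ in these instances. Choose any $\delta_\beta\in D_\beta$ for each type $\beta$.

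**A partial evaluator.** An *environment* is a tuple $\rho=(\rho_\alpha)_{\alpha\in\Delta}$ with $\rho_\alpha\in D_{\epsilon\to\alpha}$. If $\alpha\in\Delta$ and $\mathsf{var}^\alpha v$, let $\rho[v\mapsto d]$ result from changing $\rho_\alpha(v)$ to $d$. Descriptions provide definition by cases, so this operation is definable in $\mathcal D$.

For $\beta\in\Delta$, define $\mathrm{val}_\beta(\rho,a)$ by simultaneous recursion on $a$. Its value is:

1. $\rho_\beta(a)$, if $\mathsf{var}^\beta a$;
2. the value of $c$, if $a=⌜c⌝$ for some $c\in K$ of type $\beta$;
3. $\mathrm{val}_{\alpha\to\beta}(\rho,b)(\mathrm{val}_\alpha(\rho,b'))$, if $a=\mathsf{app}\,b\,b'$ with $(\alpha\to\beta)\in\Delta$, $\mathsf{expr}^{\alpha\to\beta}b$ and $\mathsf{expr}^\alpha b'$;
4. $\lambda d.\,\mathrm{val}_\gamma(\rho[w\mapsto d],b)$, if $\beta=\alpha\to\gamma$ and $a=\mathsf{abs}\,w\,b$ with $\mathsf{var}^\alpha w$ and $\mathsf{expr}^\gamma b$;
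5. $b$, if $\beta=\epsilon$ and $a=\mathsf{quo}\,b$ with $\mathsf{expr}\,b$;
6. $\delta_\beta$, otherwise.

Only finitely many types occur. By (S2) and uniqueness of types, the cases are exclusive and determine their data. By (S3), recursive calls are made only at arguments $\sqsubset a$.

The well-founded recursion theorem therefore applies inside $\mathcal D$. As usual, $\sqsubset$-induction shows that partial solutions on downward closed sets agree and together cover $D_\epsilon$, and descriptions turn the resulting graphs into functions. So each $\mathrm{val}_\beta$ is an element of $\mathcal D$.

**The valuation.** For an assignment $\varphi$, let $\rho^\varphi_\alpha$ send $⌜x⌝$ to $\varphi(x)$ for each $x\in X$ of type $\alpha$, and send everything else to $\delta_\alpha$. Put
$$\mathrm{Ev}_\beta(\varphi,a)=\mathrm{val}_\beta(\rho^\varphi,a)\quad(\beta\in\Delta),\qquad \mathrm{Ev}_\beta(\varphi,a)=\delta_\beta\quad(\beta\notin\Delta).$$

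Let $\bar x$ list $X$. There are elements $e_\beta$ of $\mathcal D$ with $\mathrm{Ev}_\beta(\varphi,a)=e_\beta(\varphi\bar x)(a)$. Recursively replacing $⟦B⟧_\beta$ by $e_\beta\,\bar x\,B$ turns every expression into an eval-free expression with parameters. So $V$ exists.

**The clauses.** Each of cases 1–5 implies $\mathsf{expr}^\beta a$, so (T0) holds. The required instances of (T1)–(T3), (T5)(i) and (T5)(iii) follow directly from the recursion. So do those of (T4), since $\rho^\varphi[⌜x⌝\mapsto d]=\rho^{\varphi[x\mapsto d]}$ for $x\in X$.

For (T5)(ii), fix $v$ with $\mathsf{var}^\alpha v$, where $\alpha\in\Delta$. We claim that $\neg\mathsf{free}\,v\,a$ implies
$$\mathrm{val}_\beta(\rho[v\mapsto d],a)=\mathrm{val}_\beta(\rho,a)\quad\text{for all }\beta\in\Delta,\ \rho,\ d .$$
Since $\Delta$ is finite, this is a single formula about $a$, and $\sqsubset$-induction applies. We use (S4).

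- In case 1, we have $a\ne v$.
- In case 3, $v$ is free in neither component, and the induction hypothesis applies.
- In case 4 with $w=v$, the second update overrides the first.
- In case 4 with $w\ne v$, the updates commute and $v$ is not free in $b$, so the induction hypothesis applies.
- The other cases do not depend on $\rho$.

Thus every line of the derivation is true under every assignment. In particular, $A$ is valid in $\mathcal D$.

**Descriptions are needed.** For distinct variables $x,y$ of type $\iota$, consider
$$\exists f_{\epsilon\to\iota}.\ f⌜x⌝=x\wedge f⌜y⌝=y .$$
This formula is valid in every model, with witness $V_\varphi(E_\iota)$. So $\mathsf{QE}$ derives it. We show that $\mathsf Q$ does not derive it from $\mathrm{Syn}$.

Let $D_\iota$ have two elements and let $D_\epsilon$ be the set of constructions. Let $\sim$ be equality on $D_\iota$, and the universal relation on $D_o$ and $D_\epsilon$. Let $D_{\alpha\to\beta}$ consist of the $\sim$-preserving functions, with $\sim$ defined pointwise.

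All logical constants have types ending in $o$ or $\epsilon$, so they can be given their intended meanings. Interpret the other constants arbitrarily. By induction, every eval-free expression has a value, and $\sim$-related assignments give $\sim$-related values.

This is a Henkin structure with standard syntax in which every member of $D_{\epsilon\to\iota}$ is constant. The displayed formula fails in it when $x$ and $y$ have different values. ∎

## 7. Comparison with Farmer's calculus

In [F], the formula $\mathrm{Eff}(x,B)$, read "$x$ is effective in $B$", is $\exists w.\,(\lambda x.B)w\ne B$. Axiom B13, repeated in [CFL], states for distinct $x,y$ that
$$(\neg\mathrm{Eff}(y,A)\vee\neg\mathrm{Eff}(x,B))\ \supset\ (\lambda x.\lambda y.B)A=\lambda y.((\lambda x.B)A).$$

**Proposition 7.1.** B13 is invalid, and it makes the calculus of [F] inconsistent. With the misprint in B4.8 corrected, every other axiom of that calculus is derivable in $\mathsf{QE}$.

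*Proof.* Take distinct $x,y,w$ of type $o$. Let $A$ be $y$, let $B$ be $x\wedge y$, and assign $F$ to $y$. Then $\neg\mathrm{Eff}(x,B)$ is true. The left side of the equation denotes the constant function $F$, while the right side denotes the identity.

So the universal closure of this eval-free instance is false in every Henkin structure. By (H1), adding the instance to $\mathsf Q$ yields a contradiction.

For the other axioms, Theorem A reduces derivability to validity in all models.

- A1–A4, B9, B11.1 and B12 follow from the ordinary valuation clauses.
- B1–B8 follow from $\mathrm{Syn}$.
- B10 follows from (T1)–(T4). In B10.4, the hypothesis ensures that the eval-free term denoting the body's code does not contain the bound variable free.
- B11.2 follows from (T4) and (T5)(ii). ∎

Farmer deliberately excludes β-reductions that require a second substitution after an evaluation. The following law covers them, with no condition on free variables.

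**Proposition 7.2 (double substitution).** For all $A$ and $x$ of type $\alpha$ and all $B$ of type $\epsilon$, $\mathsf{QE}$ derives
$$\mathsf{expr}^\beta((\lambda x.B)A)\ \supset\ (\lambda x.⟦B⟧_\beta)A=⟦\mathsf{abs}\,⌜x⌝\,((\lambda x.B)A)⟧_{\alpha\to\beta}\ A .$$
It also derives $(\lambda z.⟦z⟧_\epsilon)⌜z⌝=⌜z⌝$, the witness to incompleteness in [F, §8.2].

*Proof.* In any model, put $d=V_\varphi(A)$ and $b=V_{\varphi[x\mapsto d]}(B)$. The two sides of the first equation are then the two sides of (T4).

The left side of the second equation has value $\mathrm{Ev}_\epsilon(\varphi[z\mapsto⌜z⌝],⌜z⌝)$, which is $⌜z⌝$ by (T1). Now apply Theorem A. ∎

Finally, let $\Gamma_{\mathbb R}$ contain the following eval-free parts of Farmer's theory of the reals [F, §§4.4 and 9.3].

- The recursive definition of $\mathsf{poly}$. A polynomial code is one of $⌜x_\iota⌝,⌜y_\iota⌝,⌜0⌝,⌜1⌝$, or is built from polynomial codes as the code of a negation, sum or product.
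- The equations for the symbolic derivative $\mathsf{pd}\,a\,v$. It is $⌜1⌝$ if $a=v$, and $⌜0⌝$ if $a$ is another variable or a constant. On compound codes it follows the negation, sum and product rules.
- The usual facts about differentiability and the operator $\mathsf{deriv}$ for constant functions, the identity, and pointwise negations, sums and products.

**Proposition 7.3.** $\mathsf{QE}$ derives from $\Gamma_{\mathbb R}$ the formula left unproved in [F, §4.4]:
$$\forall u\,v.\ \mathsf{poly}\,u\wedge\mathsf{var}^\iota v\ \supset\ \mathsf{deriv}\,⟦\mathsf{abs}\,v\,u⟧_{\iota\to\iota}=⟦\mathsf{abs}\,v\,(\mathsf{pd}\,u\,v)⟧_{\iota\to\iota}.$$

*Proof.* Fix a model of $\Gamma_{\mathbb R}$ and $\varphi\in W$. Write $v$ also for the value $\varphi(v)$, and assume $\mathsf{var}^\iota v$. Put $f_a=V_\varphi(E_{\iota\to\iota})(\mathsf{abs}\,v\,a)$. Consider the following property of $a$:

> If $\mathsf{poly}\,a$, then both $a$ and $\mathsf{pd}\,a\,v$ satisfy $\mathsf{expr}^\iota$, the function $f_a$ is differentiable, and $\mathsf{deriv}\,f_a=f_{\mathsf{pd}\,a\,v}$.

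This property is expressed by an eval-free formula with parameters $v$ and $V_\varphi(E_{\iota\to\iota})$. So we may prove it by $\sqsubset$-induction.

By Lemma 3.1, (T5) and (S4), $f_v$ is the identity, and $f_a$ is constant when $a$ is any other variable or a constant of type $\iota$. By (T1), $f_{⌜0⌝}$ and $f_{⌜1⌝}$ have the constant values $0$ and $1$. This proves the base cases.

By (T5)(ii), (T5)(iii) and (T1), the map $a\mapsto f_a$ sends codes of negations, sums and products of well-typed codes to the corresponding pointwise operations. The inductive cases therefore follow from (S1), the equations for $\mathsf{pd}$, and the rules for $\mathsf{deriv}$.

Taking $a=\varphi(u)$ and using Lemma 3.1 shows that the implication in the proposition holds at $\varphi$. Since $\varphi$ was arbitrary, the quantified formula is valid in the model. Theorem A gives a finite derivation. ∎
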